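\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{fed}{Definition}[section]
\newtheorem{teo}[fed]{Theorem}
\newtheorem{lem}[fed]{Lemma}
\newtheorem{cor}[fed]{Corollary}
\newtheorem{pro}[fed]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[fed]{Remark}

\def\R{\mathbb{R}}
\def\N{\mathcal{N}}
\def\noi{\noindent}

\title{The Least Number of Elements in\\ Biquadratic Network Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every positive real function of degree two is the impedance of a network of at
most eight resistors, inductors and capacitors, and of a series-parallel network
of at most nine. We prove that neither number can be lowered: both are needed on
a nonempty open set of biquadratic functions. Hence the procedures of Bott and
Duffin (1949) and of Reza, Pantell, Fialkow and Gerst (1954--55) attain the exact
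worst-case number of elements in degree two.
\end{abstract}

\section{Introduction}

The impedance $Z(s)$ of a two-terminal network of resistors, inductors and
capacitors is a \emph{positive real} function, that is, a real rational function
with $\operatorname{Re}Z(s)>0$ for $\operatorname{Re}s>0$. R. Bott and R. J.
Duffin \cite{BD} proved that every such function is obtained in this way. Their
networks are series-parallel, so that $Z$ is built from the functions $r$, $Ls$
and $1/(Cs)$ by sums and parallel sums $z_1z_2/(z_1+z_2)$. For a general network,
$1/Z$ is a Schur complement of the nodal admittance matrix.

How many elements are needed is a classical problem, and its first nontrivial case
is that of \emph{biquadratic} functions, the quotients of two quadratic
polynomials. These depend on five parameters, but the Bott--Duffin procedure uses
up to nine elements. The bridge networks of F. M. Reza \cite{Re}, R. H. Pantell
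\cite{Pa} and A. Fialkow and I. Gerst \cite{FG} use up to eight.

Our first aim is to show that seven elements do not always suffice, whatever the
graph of the network. The second is to show that eight do not always suffice for
series-parallel networks. Both results come from the study of the function
\begin{equation}\label{Z0}
Z_0=\frac pq\,,\qquad p(s)=5s^2+3s+2,\qquad q(s)=2s^2+3s+5 .
\end{equation}
For instance, we prove that for small $\varepsilon>0$ the function
$Z_0+\varepsilon$ needs eight elements, and nine in series-parallel form. The idea
is the following. Smaller realizations would converge, as $\varepsilon\to0$, to a
realization of $Z_0$. We determine the possible graphs of that realization. On
each of them, the cancellations which bring the degree down to two force two
resonant frequencies to coincide, and at that frequency the real part of the
impedance vanishes.

Throughout, $j=\sqrt{-1}$, and the degree of a rational function is the larger of
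the degrees of its numerator and denominator in lowest terms. The polynomial $q$
is irreducible over $\R$, and
\begin{equation}\label{datos}
\begin{gathered}
Z_0(0)=\tfrac25,\qquad Z_0(\infty)=\tfrac52,\qquad Z_0(j)=j,\qquad Z_0'(j)=\tfrac73,\\
Z_0(s)Z_0(1/s)=1,\qquad
\operatorname{Re}Z_0(j\omega)=\frac{10(1-\omega^2)^2}{|q(j\omega)|^2}\,.
\end{gathered}
\end{equation}
Thus $Z_0$ is a \emph{minimum function}: it is positive real, it has no poles or
zeros on $j\R\cup\{\infty\}$, and its real part vanishes at a point of $j\R$.

\bigskip

\noi{\bf Historical notes:} O. Brune \cite{Br} realized every positive real
function with the help of transformers, which Bott and Duffin showed to be
unnecessary. A biquadratic minimum function is realized with eight elements in
\cite{BD}, and with seven in \cite{FG,Pa,Re}. A general biquadratic costs at most
one more resistor. S. Seshu \cite{Se} and R. M. Foster \cite{Fo} showed that,
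apart from special cases, biquadratic minimum functions need seven elements.

R. E. Kalman \cite{Ka} drew attention again to minimal realization without
transformers. Biquadratics with five-element realizations are studied in
\cite{JS,MS}. T. H. Hughes and M. C. Smith \cite{HS} proved that a series-parallel
realization of a biquadratic minimum function needs six reactive elements and two
resistors. Hughes \cite{Hu} proved that almost all these functions need five
reactive elements in any network, and found new seven-element realizations.

These results place the worst-case number of elements between seven and eight, and
between eight and nine in the series-parallel case. To our knowledge both gaps
have remained open. No minimum function can close them, because the last resistor
is used only for the other functions. The method of locating the parts of a
network which carry no current and no voltage at the minimum frequency is taken
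from \cite{Se,Hu}.

The paper is arranged as follows. Section 2 contains the facts about networks that
we use. In section 3 we find the series-parallel realizations of $Z_0$ with at
most eight elements. In section 4 we relate the currents and voltages at $s=0$,
$s=j$ and $s=\infty$. These relations are used in section 5 to show that, up to
duality, only two networks with at most seven elements realize $Z_0$. The main
theorem is proved in section 6.

\section{Preliminaries}

\begin{fed}\rm
A \textbf{network} is a finite connected multigraph with two distinct terminals
$A$ and $B$. Each edge $e$, or \textbf{element}, is a resistor, an inductor or a
capacitor, with impedance $z_e=r$, $Ls$ or $1/(Cs)$ respectively, where $r,L,C>0$.
Inductors and capacitors are called \textbf{reactive}. The \textbf{port} is an
additional edge $AB$, which is not counted as an element.
\end{fed}

\noi Let $Y(s)$ be the Laplacian matrix with weights $1/z_e(s)$, with the row and
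column of $B$ removed. Let $F_v$ be the $(v,A)$ entry of its adjugate, and put
$F_B=0$. If a unit current enters at $A$ and leaves at $B$, the potential of the
vertex $v$ is $F_v/\det Y$. The \textbf{impedance} of the network is
$$
Z=F_A/\det Y ,
$$
and we say that the network \textbf{realizes} $Z$. For $s>0$, the number $1/Z(s)$
is the shorted operator \cite{An} of the positive matrix $Y(s)$ to the coordinate
$A$. By Kirchhoff's theorem, $\det Y$ is the sum of the weights of the spanning
trees. Likewise, $F_v$ is the sum of the weights of the spanning forests with two
trees, one containing $A$ and $v$ and the other containing $B$.

Elements which lie on no cycle through the port do not affect $Z$, and we always
discard them. We do not distinguish between networks which differ by an exchange
of the terminals, or by the order of the parts of a series connection.

The following facts are classical (see \cite{SR}, and \cite{Tu} for the
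decomposition in item 4).

\begin{pro}\label{clasicos}
Let $\N$ be a network with impedance $Z$.
\begin{enumerate}
\item[\rm 1.] The functions $Z$ and $1/Z$ are positive real, and their degree is
at most the number of reactive elements. Their poles on $j\R\cup\{\infty\}$ are
simple with positive residues, so they cannot cancel in a sum.
\item[\rm 2.] If $\N$ has no resistor, then $Z$ is odd. The converse holds for
series-parallel networks. An odd positive real function is a positive linear
combination of functions $s$, $1/s$ and $s/(s^2+\omega^2)$.
\item[\rm 3.] If $\N$ together with its port is planar, the dual graph with
impedances $1/z_e(1/s)$ is a network with impedance $1/Z(1/s)$. We call it a
\textbf{dual} of $\N$.
\item[\rm 4.] If $\N$ has at least two elements, then it is a series or a parallel
connection of two networks, or it arises from a simple $3$-connected graph
containing the port by replacing each of the other edges by a network.
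\end{enumerate}
\end{pro}

\noi All the networks whose duals we take are series-parallel or have at most
eight edges including the port, so they are planar. By \eqref{datos}, a dual of a
realization of $Z_0$ is again a realization of $Z_0$.

\begin{lem}\label{limite}
Let $\N_n$ be networks with the same graph and the same kind of element on each
edge, whose impedances $Z_n$ converge to $Z_0$ at every $s>0$. Suppose that each
element value converges in $[0,\infty]$. Contract the edges whose impedance tends
to $0$, delete those whose impedance tends to $\infty$, and give the others their
limit values. The resulting network realizes $Z_0$.
\end{lem}
\begin{proof}
Fix $s>0$, and let $Z_*\in[0,\infty]$ be the effective resistance between the
terminals in the limit graph. The number $Z_n(s)$ is the least energy of a unit
flow. Testing with flows which avoid the deleted edges gives
$\limsup Z_n(s)\le Z_*$. The number $1/Z_n(s)$ is the least energy of a potential
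with unit drop between the terminals. Testing with potentials which are constant
along the contracted edges gives $\limsup 1/Z_n(s)\le1/Z_*$. Hence $Z_*=Z_0(s)$.
\end{proof}

\noi The next lemma says that a cancellation in the Schur complement is shared by
all the potentials.

\begin{lem}\label{jacobi}
Let a network with at most five reactive elements realize $\tilde p/\tilde q$,
where $\tilde p$ and $\tilde q$ are coprime quadratics which do not vanish at $0$.
Then
$$
\det Y=s^m\tilde q\,g\qquad\text{and}\qquad F_A=s^m\tilde p\,g
$$
for an integer $m$ and a real polynomial $g$ with $g(0)\ne0$ and $\deg g\le3$. If
$h$ is the monic polynomial of least degree such that $g\mid h^2$, then $h$
divides every $F_v$ in $\R[s,s^{-1}]$.
\end{lem}
\begin{proof}
By Kirchhoff's theorem, the largest and the smallest exponent of $s$ in $\det Y$
differ by at most five. Since $\tilde qF_A=\tilde p\det Y$, the first assertion
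follows. For $v\ne A,B$, Jacobi's identity gives
$$
F_A\det Y_{(v)}-F_v^2=\det Y\,\det Y_{(A,v)},
$$
where the subscripts indicate deleted rows and columns. Hence $g\mid F_v^2$, and
so $h\mid F_v$.
\end{proof}

\section{Series-parallel networks}

\begin{fed}\rm
A network with impedance $z$ is \textbf{resonant} if $z$ is not odd and
$z(j)\in j\R\cup\{\infty\}$. An inductor and a capacitor with $LC=1$ form a
\textbf{tank} if they are in parallel, and a \textbf{trap} if they are in series.
\end{fed}

\noi The impedance of a tank and the admittance of a trap have the form
$\tau s/(s^2+1)$. We write $+$ and $\|$ for series and parallel connection. The
letters $\mathsf R$, $\mathsf L$ and $\mathsf X$ denote a resistor, an inductor
and a reactive element, and $\mathsf W$ denotes a network of three reactive
elements.

\begin{lem}\label{resonante}
Let $\N$ be a resonant network.
\begin{enumerate}
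\item[\rm 1.] $\N$ contains a resistor, and its impedance has degree at least two.
\item[\rm 2.] If $\N$ has three elements, it is $\mathsf R+\mathrm{tank}$ or
$\mathsf R\,\|\,\mathrm{trap}$.
\item[\rm 3.] If $\N$ is a series connection with one resistor and three reactive
elements, it is
$$
\mathsf R+\mathsf W,\qquad(\mathsf R\,\|\,\mathsf X)+\mathrm{tank}\qquad\text{or}
\qquad(\mathsf R\,\|\,\mathrm{trap})+\mathsf X,
$$
where the impedance of $\mathsf W$ has a pole at $j$.
\end{enumerate}
\end{lem}
\begin{proof}
An impedance of degree at most one is $(\alpha+\beta s)/(\gamma+\delta s)$, with
nonnegative coefficients. It is finite at $j$, and its real part at $j\omega$ has
the sign of $\alpha\gamma+\beta\delta\omega^2$. If this vanishes at $\omega=1$,
the function is odd. This proves item 1.

In item 2 we may assume, by duality, that $\N$ is a series connection. In both
remaining items, split $\N$ into as many parts in series as possible, and consider
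the part which contains the resistor. If it has at most one reactive element, its
real part at $j$ is positive, so the rest of $\N$ has a pole at $j$. This gives
item 2 and the first two forms in item 3. Otherwise the rest is a single reactive
element, the part is itself resonant, and item 2 gives the third form.
\end{proof}

\begin{lem}\label{partes}
If a series or parallel connection of two networks realizes $Z_0$, then both are
resonant.
\end{lem}
\begin{proof}
By duality, suppose that $Z_0=Z_1+Z_2$. By Proposition \ref{clasicos}, the $Z_i$
have no poles on $j\R\cup\{\infty\}$, so they are not odd. Their real parts at $j$
are nonnegative and have sum zero.
\end{proof}

\noi The following result is a case of the type of classification carried out in
\cite{HS}. We give a direct proof for $Z_0$.

\begin{pro}\label{sp}
A series-parallel realization of $Z_0$ with at most eight elements has exactly
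eight. Up to duality, it is
\begin{equation}\label{BD}
\big(\mathsf L\,\|\,(\mathsf R+\mathrm{tank})\big)+\big(\mathsf R\,\|\,\mathsf W\big),
\end{equation}
where $\mathsf W$ has admittance $Cs+\tau s/(s^2+1)$ with $C,\tau>0$.
\end{pro}
\begin{proof}
We may assume that the network is a series connection. By Lemmas \ref{resonante}
and \ref{partes}, each part in series has at least three elements. So there are
exactly two parts $\mathcal M_1$ and $\mathcal M_2$, and both are parallel
connections. Their impedances $Z_1$ and $Z_2$ are finite on $j\R\cup\{\infty\}$.
Number them so that $\operatorname{Im}Z_1(j)>0$.

Split $\mathcal M_1$ into as many parallel branches as possible. Their admittances
at $j$ are finite and have zero real part, so every branch which contains a
resistor is resonant. As $\mathcal M_1$ has at most five elements, there is
exactly one such branch $\mathcal M'$. In particular, $\mathcal M_1$ has at least
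four elements.

\smallskip
\noi\emph{Suppose that $\mathcal M_2$ has three elements.} Then
$\mathcal M_2=\mathsf R\,\|\,\mathrm{trap}$, so $Z_2=r_2(s^2+1)/q_2$ with
$q_2=s^2+\beta s+1$ and $\beta>0$. Since $q$ and $q_2$ are coprime, $Z_1=Z_0-Z_2$
has degree four and denominator $qq_2$. Thus $\mathcal M_1$ has four reactive
elements and one resistor $r$. Each of $Z_1(0)$ and $Z_1(\infty)$ is $0$ or $r$,
and $Z_1(\infty)>Z_1(0)$. Therefore $Z_1(0)=0$ and $Z_1(\infty)=r$.

If $\mathcal M'=\mathsf R+\mathrm{tank}$, the other two elements have an impedance
which vanishes at $0$ and not at $\infty$. It is then $Ls$, and $\deg Z_1\le3$. So
$\mathcal M'$ has four elements, $\mathcal M_1=\mathsf L\,\|\,\mathcal M'$, and
the impedance $z$ of $\mathcal M'$ has degree three with $z(\infty)=r$.

We apply item 3 of Lemma \ref{resonante}. In the second form $\mathsf X$ is an
inductor, so $z(0)=0$ and $1/z+1/(Ls)$ has degree three, which is excluded. In the
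other two forms,
$$
z=r+\frac1{Cs}+\frac{\tau s}{s^2+1}\qquad\text{or}\qquad
z=\frac1{Cs}+\frac{r(s^2+1)}{s^2+r\tau s+1}\,.
$$
The denominator of $Z_1=Ls\,z/(Ls+z)$ is then, respectively,
$$
(s^2+1)\big(Ls^2+rs+\tfrac1C\big)+\tau s^2\qquad\text{or}\qquad
\big(Ls^2+\tfrac1C\big)(s^2+r\tau s+1)+rs(s^2+1).
$$
Its value at $j$ lies in $\R$ or in $j\R$, whereas $q(j)q_2(j)=3\beta(j-1)$. This
is a contradiction.

\smallskip
\noi\emph{Hence both parts have four elements.} Since $\operatorname{Im}Z_1(j)>0$,
we have $\mathcal M_1=\mathsf L\,\|\,(\mathsf R+\mathrm{tank})$. The denominator
of $Z_1$ in lowest terms is
$$
D_1=(Ls+r)(s^2+1)+\tau s .
$$
Since $\deg Z_2\le3$, the irreducible polynomial $q$ divides $D_1$. The
denominator of $Z_2=Z_0-Z_1$ then divides $D_1$, vanishes at the real root of
$D_1$ and has degree at least two. So it is proportional to $D_1$, and
$\mathcal M_2$ has three reactive elements.

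By the dual of item 3 of Lemma \ref{resonante}, $\mathcal M_2$ is
$$
\mathsf R\,\|\,\mathsf W,\qquad(\mathsf R+\mathsf X)\,\|\,\mathrm{trap}\qquad
\text{or}\qquad(\mathsf R+\mathrm{tank})\,\|\,\mathsf X .
$$
The second has a pole at $0$ or at $\infty$. Note that $Z_2(0)=2/5$. So in the
third form $\mathsf X$ is a capacitor, and the denominator is
$(1+r_2Cs)(s^2+1)+C\tau_2s^2$. This is real at $j$, while $D_1(j)=j\tau$.
Therefore $\mathcal M_2=\mathsf R\,\|\,\mathsf W$. The admittance of $\mathsf W$
has degree three, a pole at $j$ and no pole at $0$, so it has the stated form.
\end{proof}

\section{Currents and voltages}

In this section $\N$ is a realization of $Z_0$ with at most seven elements. An
edge written $UV$ is oriented from $U$ to $V$. Let $i_e(s)$ and $v_e(s)$ be the
current and the voltage of $e$ when the port current is $1$. Let $u_e=v_e/Z_0$ be
its voltage when the port voltage is $1$.

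For $s>0$ all the impedances are positive, so $|i_e(s)|\le1$ and $|u_e(s)|\le1$.
Hence these functions are finite at $0$ and at $\infty$, and they satisfy
Kirchhoff's laws there. At $s=0$, inductors have no voltage and capacitors carry
no current. At $s=\infty$ the roles are exchanged. This has two consequences.

\begin{lem}\label{puro}
\begin{enumerate}
\item[\rm 1.] The elements of a cycle or a cut through the port are not all
inductors, and not all capacitors.
\item[\rm 2.] $\N$ has at least two resistors, and hence at most five reactive
elements.
\end{enumerate}
\end{lem}
\begin{proof}
If item 1 failed, the port voltage or the port current would vanish at $0$ or at
$\infty$. As $Z_0$ is not odd, there is a resistor. If it were the only one, both
$Z_0(0)$ and $Z_0(\infty)$ would be equal to its resistance.
\end{proof}

\begin{pro}\label{relaciones}
There exists $k>0$ such that the following statements hold.
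\begin{enumerate}
\item[\rm 1.] Every $i_e$ and every $v_e$ has the form $n(s)/\big(q(s)(s+k)\big)$,
where $n$ is a real polynomial of degree at most three.
\item[\rm 2.] The numbers $a_e=i_e(j)$ and $b_e=u_e(j)$ are real. We have
$a_e=b_e=0$ for a resistor, $b_e=La_e$ for an inductor and $a_e=-Cb_e$ for a
capacitor. Moreover,
\begin{equation}\label{energia}
\sum_{e\ \mathrm{capacitor}}|a_eb_e|=\frac23\,.
\end{equation}
\item[\rm 3.] If $a_e\ne0$, then
\begin{align}
\frac{5u_e(\infty)}{b_e}-3&=k\Big(\frac{5i_e(0)}{a_e}-3\Big)
&&\text{if $e$ is an inductor,}\label{L}\\
\frac{2i_e(\infty)}{a_e}+3&=-k\Big(\frac{2u_e(0)}{b_e}+3\Big)
&&\text{if $e$ is a capacitor.}\label{C}
\end{align}
\end{enumerate}
\end{pro}
\begin{proof}
1. Take $g$ and $h$ as in Lemma \ref{jacobi}. The real polynomial $g/h$ has degree
at most one. Its root, if there is one, is negative, because $g(0)\neq0$ and
$\det Y(s)>0$ for $s>0$. Call this root $-k$, and put $k=1$ if there is none. By
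Lemma \ref{jacobi}, $q(s)(s+k)v_e$ and $q(s)(s+k)i_e$ are Laurent polynomials.
Since $v_e$ and $i_e$ are finite at $0$ and at $\infty$, they are polynomials of
degree at most three.

2. Write $\sum_R$, $\sum_L$ and $\sum_C$ for sums over the elements of each kind.
The balance of power and the derivative of $(Y^{-1})_{AA}$ give
\begin{align*}
\operatorname{Re}Z_0(s)&=\sum\nolimits_Rr|i_e|^2+\operatorname{Re}s\,
\Big(\sum\nolimits_LL|i_e|^2+\sum\nolimits_CC|v_e|^2\Big),\\
Z_0'(s)&=\sum\nolimits_LL\,i_e^2-\sum\nolimits_CC\,v_e^2 .
\end{align*}
By item 1, all the functions are regular at $j$. The first identity shows that
$i_e(j)=0$ for every resistor. Put $s=j+\sigma$ in it, divide by $\sigma$ and let
$\sigma\downarrow0$. Since $v_e(j)=jb_e$, the two identities give
$$
\sum\nolimits_LL|a_e|^2+\sum\nolimits_CC|b_e|^2=\frac73
=\sum\nolimits_LLa_e^2+\sum\nolimits_CCb_e^2 .
$$
So every term on the right is nonnegative. The element laws at $s=j$ read
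$b_e=La_e$ and $a_e=-Cb_e$, and therefore all the $a_e$ and $b_e$ are real.
Finally, Tellegen's identity $\sum_ea_eb_e=1$ says that
$\sum_LLa_e^2-\sum_CCb_e^2=1$, and \eqref{energia} follows.

3. If $e$ is an inductor, then $i_e(\infty)=0$, so the numerator of $i_e$ is
$n=n_0+n_1s+n_2s^2$. We have
$$
n_0=5k\,i_e(0),\qquad Ln_2=5u_e(\infty),\qquad n(j)=a_e(3+3j)(k+j).
$$
The real part of the last equation is $n_0-n_2=3a_e(k-1)$. Division by $a_e$ gives
\eqref{L}. If $e$ is a capacitor, the numerator $n$ of $v_e$ has degree at most
two, and
$$
n_0=2k\,u_e(0),\qquad Cn_2=2i_e(\infty),\qquad n(j)=b_e(-3+3j)(k+j).
$$
Hence $n_0-n_2=-3b_e(k+1)$. Division by $b_e$ gives \eqref{C}.
\end{proof}

\begin{fed}\rm
We call $a_eb_e$ the \textbf{power} of $e$, and we say that $e$ is \textbf{idle}
if $a_e=b_e=0$. The same words apply to a two-terminal subnetwork. For an inductor
which is not idle, we put
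$$
\xi_e=i_e(0)/a_e\qquad\text{and}\qquad\zeta_e=u_e(\infty)/b_e .
$$
\end{fed}

\begin{rem}\label{reglas}
We shall use Proposition \ref{relaciones} mostly through the following facts.
\begin{enumerate}
\item[a.] A single element is idle as soon as $a_e=0$ or $b_e=0$. Otherwise it is
an inductor if its power is positive, and a capacitor if its power is negative.
\item[b.] The power of a subnetwork is the sum of the powers of its elements. By
\eqref{energia}, it is at least $-2/3$.
\item[c.] By \eqref{L}, $\zeta_e-\zeta_{e'}=k(\xi_e-\xi_{e'})$, with $k>0$.
\item[d.] If $\xi_e=\zeta_e\ne3/5$ for one inductor, then $k=1$, and $\xi=\zeta$
for every inductor which is not idle.
\item[e.] Suppose that there are just two resistors $r$ and $r'$, which are in
parallel at $s=0$ and in series at $s=\infty$. Then $f=r/(r+r')$ satisfies
$f(1-f)=Z_0(0)/Z_0(\infty)=4/25$, so that $f\in\{1/5,4/5\}$.
\end{enumerate}
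\end{rem}

\section{Bridge networks}

Two seven-element networks will play a special role. In their definition all the
element values are arbitrary positive numbers, and $G_1,G_2$ denote the
conductances of the resistors.

\begin{fed}\rm
The network $\N_1$ has terminals $A,B$ and elements
$$
AV:L_1,\quad VU:L_2,\quad UB:C_1,\quad AE:G_1,\quad VB:G_2,\quad EU:L_3\,\|\,C_2 .
$$
The network $\N_2$ has terminals $P,N$ and elements
$$
PM:L_1,\ \ MT:L_2,\ \ TQ:L_3,\ \ TN:C_1,\ \ QN:C_2,\ \ MN:G_1,\ \ PQ:G_2 .
$$
\end{fed}

\begin{pro}\label{clasificacion}
Every realization of $Z_0$ with at most seven elements is $\N_1$, $\N_2$ or a dual
of one of them, with suitable element values.
\end{pro}

\noi The proof rests on two lemmas, which treat the complete graph $K_4$ and the
wheel with four spokes.

\begin{lem}\label{K4}
Let $\N$ be a realization of $Z_0$ with at most seven elements, obtained from
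$K_4$ by replacing the five edges other than the port by networks. Then $\N$ is
$\N_1$, up to duality.
\end{lem}
\begin{proof}
Call the five networks \emph{arms}, and let $U,V$ be the two vertices of $K_4$
which are not terminals. Every arm has at most three elements. If one has three,
or two have two, the others are single elements.

An arm which is not idle has impedance $jb/a$ at $j$. So, if its power is zero, it
has at least two reactive elements. If it contains a resistor, then it is
resonant, and by Lemma \ref{resonante} it is $\mathsf R+\mathrm{tank}$ or
$\mathsf R\,\|\,\mathrm{trap}$, with power zero. As $\N$ has at least two
resistors, some arm is idle.

Observe also that an arm which contains all the resistors has three elements.
Otherwise it would be equivalent to a single resistor, against Lemma \ref{puro}.

\smallskip
\noi\emph{Case 1: $UV$ is the only idle arm.} Let $t$ be the common value of $b$
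on $UB$ and $VB$, and let $c$ be the common value of $a$ on $AU$ and $UB$. Suppose
that $t$ or $c$ belongs to $\{0,1\}$. Then two arms other than $UV$ have power
zero, so they consist of two reactive elements each. The two remaining ones are
single and not idle, hence reactive. This leaves only one resistor, which is
impossible.

So the four arms other than $UV$ have nonzero power. All the resistors lie in
$UV$, and these four arms are single reactive elements. By Lemma \ref{puro} we may
assume that $AU,VB$ are inductors and $AV,UB$ are capacitors. Then $i_{UV}(0)=1$
and $i_{UV}(\infty)=-1$, so $i_{UV}$ and $v_{UV}$ vanish at some $s_0>0$. They
also vanish at $\pm j$. By item 1 of Proposition \ref{relaciones} they are
proportional. Hence the arm $UV$ is equivalent to a single resistor, against Lemma
\ref{puro}.

\smallskip
\noi\emph{Case 2: another arm is idle.} By symmetry we may take it to be $VB$. By
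Kirchhoff's laws there are real numbers $c,t$ such that the pairs $(a,b)$ of the
other arms are
$$
UB:(1,t),\qquad VU:(c,-t),\qquad AV:(c,1),\qquad AU:(1-c,1-t).
$$
If $AU$ is idle, then $VU$ has power $-1$, against Remark \ref{reglas}.b. If $VU$
is idle, then $UB$ is a trap, $AV$ is a tank, $AU$ is a reactive element, and
$VU,VB$ are the two resistors. In that case both $Z_0(0)$ and $Z_0(\infty)$ equal
the resistance of $VB$, which is false. So $VB$ is the only idle arm.

Suppose that all the resistors lie in $VB$. The other arms are then single
reactive elements. By Lemma \ref{puro}, $UB$ and $AV$ are both of the kind
opposite to $AU$. Their powers $t$ and $c$ have the same sign, so $VU$ is a
capacitor. By Lemma \ref{puro} again, $UB$ and $AV$ are inductors, and $AU$ is a
capacitor. Thus $c,t>0$ and
$$
(\xi_{AV},\zeta_{AV})=(1/c,0),\qquad(\xi_{UB},\zeta_{UB})=(0,1/t),
$$
against Remark \ref{reglas}.c.

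Therefore one arm is $\mathsf R+\mathrm{tank}$ or $\mathsf R\,\|\,\mathrm{trap}$,
the arm $VB$ is a resistor, and the other three are reactive elements of nonzero
power. If $ct=0$, two of the four displayed arms would have power zero. So
$ct\ne0$, and the three-element arm is $AU$. Duality preserves opposite pairs of
edges of $K_4$, so we may assume that $AU=\mathsf R+\mathrm{tank}$. Then $c=1$,
the arm $AV$ is an inductor, and $UB,VU$ are of opposite kinds.

If $UB$ is the inductor, the resistors are in parallel at $0$ and in series at
$\infty$. We get $\xi_{AV}=\zeta_{AV}=r_{AU}/(r_{AU}+r_{VB})$, while the inductor
of the tank has $\xi\ne0=\zeta$. This contradicts items d and e of Remark
\ref{reglas}. So $UB$ is the capacitor, and $\N=\N_1$.
\end{proof}

\begin{lem}\label{rueda}
Let $\N$ be a realization of $Z_0$ which, together with its port, is the wheel
with four spokes. Then $\N$ is $\N_2$, up to duality.
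\end{lem}
\begin{proof}
Order the eight edges cyclically, alternating spokes and rim edges, so that any
three consecutive edges form a triangle or the star of a rim vertex. If two of
three such edges are idle, the third has $a=0$ or $b=0$. It is therefore not the
port, and it is idle too. This propagates until it reaches the port, a
contradiction. So any two idle edges are at cyclic distance $3$ or $4$, and there
are at most two of them. Hence $\N$ has exactly two resistors, and no reactive
element is idle.

\smallskip
\noi\emph{Case 1: the resistors are at distance $4$.} By duality we may assume
that they are opposite spokes. The other six edges form three paths of length two
with the same ends. We name them $ABT$, $AUT$ and $AVT$, where $AB$ is the port.
One of $B,U,V$ is the hub, and the resistors join it to the other two. The pairs
$(a,b)$ are
$$
AU:(c,1),\quad AV:(1-c,1),\quad UT:(c,-t),\quad VT:(1-c,-t),\quad TB:(1,t).
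$$
By Lemma \ref{puro}, $AU$ and $AV$ are of opposite kinds, so we may assume that
$c>1$. Then $t>0$, since otherwise $AV$, $VT$ and $TB$ would all be capacitors.
Thus the inductors are $AU,VT,TB$, and \eqref{energia} says that $c(1+t)=5/3$.

If the hub is $B$, then $\xi_{VT}=\xi_{TB}=0$ and $\zeta_{VT}\ne0=\zeta_{TB}$. If
the hub is $V$, then $\zeta_{AU}=\zeta_{VT}=0$ and
$\xi_{AU}=1/c\ne1/(1-c)=\xi_{VT}$. Both contradict Remark \ref{reglas}.c.

If the hub is $U$, Remark \ref{reglas}.e applies to $f=r_{UB}/(r_{UB}+r_{UV})$.
Equation \eqref{L} for $AU$ and $TB$, and equation \eqref{C} for $AV$, read
$$
2-5f=k\Big(\frac5c-3\Big)=3kt,\qquad \frac{5f}t-3=k(5f-3),\qquad
\frac2{1-c}+3=-5k .
$$
The first gives $f=1/5$ and $3kt=1$. The second then gives $k=3/5$, so $t=5/9$ and
$c=15/14$. The third now gives $k=5$, a contradiction.

\smallskip
\noi\emph{Case 2: the resistors are at distance $3$.} Call the hub $N$ and the rim
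vertices $M,P,Q,T$, in cyclic order, so that the resistors are $MN$ and $PQ$. By
duality we may assume that the port is a spoke, and we let the current leave at
$N$. Kirchhoff's laws give the following pairs $(a,b)$:
{\small
$$
\begin{array}{c|lllll}
\text{port}&&&&&\\ \hline
PN&PM:(1,1)&MT:(1,-t)&TQ:(c,t-1)&QN:(c,1)&TN:(1-c,t)\\
QN&QT:(1,1-t)&TM:(c,t)&MP:(c,-1)&PN:(c,1)&TN:(1-c,t)\\
TN&TM:(c,1)&MP:(c,-t)&PN:(c,t)&TQ:(1-c,1-t)&QN:(1-c,t)
\end{array}
$$}%
In each row $c,t\notin\{0,1\}$. We first restrict their ranges.

For the port $PN$, \eqref{energia} gives $t<1$. Also $c<1$. Indeed, if $c>1$ and
$t<0$, then $PM,MT,TN$ are all inductors. If $c>1$ and $t>0$, the sum in
\eqref{energia} is $t+(1-t)c+t(c-1)=c>1$.

For the port $QN$, \eqref{energia} gives $|c|<1$. As $QT$ and $TN$ are of opposite
kinds, $t\notin[0,1]$.

For the port $TN$, the edge $TQ$ is of the kind opposite to both $QN$ and $TM$.
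Hence $t\notin[0,1]$ and $c(1-c)(1-t)<0$.

Eleven possibilities remain. In each one the signs of the powers determine the
inductors, and the last column is read from the resistive networks at $s=0$ and
$s=\infty$.
{\small
$$
\begin{array}{r|c|l|l|l}
&\text{port}&\text{range}&\text{inductors}&\text{consequence}\\ \hline
1&PN&t<0,\ 0<c<1&PM,MT,QN&\zeta_{MT}=\zeta_{QN}=0,\ \ \xi_{MT}=0\ne\xi_{QN}\\
2&PN&t>0,\ 0<c<1&PM,QN,TN&\xi_{PM}=\zeta_{PM}\in\{\frac15,\frac45\},\ \ \xi_{TN}=0\ne\zeta_{TN}\\
3&PN&t>0,\ c<0&PM,TQ,TN&\zeta_{TQ}=\zeta_{TN}=0,\ \ \xi_{TQ}/\xi_{TN}=(c-1)/c\\
4&PN&t<0,\ c<0&PM,MT,TQ&\N=\N_2\\ \hline
5&QN&t>1,\ c>0&TM,PN,TN&\xi_{TM}=\xi_{TN}=0,\ \ \zeta_{TM}<\zeta_{TN}\\
6&QN&t>1,\ c<0&MP,TN&Z_0(0)=r_{MN}+r_{PQ}>Z_0(\infty)\\
7&QN&t<0,\ c>0&QT,PN&Z_0(0)=r_{PQ}=Z_0(\infty)\\
8&QN&t<0,\ c<0&QT,TM,MP&\zeta_{TM}=\zeta_{MP}=0,\ \ \xi_{MP}=0\ne\xi_{TM}\\ \hline
9&TN&t>1,\ 0<c<1&TM,PN,QN&\xi_{PN}=\xi_{QN}=0,\ \ \zeta_{PN}<\zeta_{QN}\\
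10&TN&t<0,\ c<0&PN,TQ&Z_0(0)=r_{PQ}>Z_0(\infty)\\
11&TN&t<0,\ c>1&TM,MP,QN&Z_0(\infty)=r_{PQ},\ \ i_{MP}(0)=Z_0(0)/r_{PQ}
\end{array}
$$}%
Rows 1, 3, 5, 8 and 9 contradict Remark \ref{reglas}.c. Row 2, where Remark
\ref{reglas}.e applies, contradicts Remark \ref{reglas}.d. Rows 6, 7 and 10
contradict \eqref{datos}.

In row 11 we have $i_{MP}(0)=4/25$, $u_{MP}(\infty)=0$ and
$i_{TM}(0)=u_{TM}(\infty)=1$. So \eqref{L} gives
$$
2=k\Big(\frac5c-3\Big)\qquad\text{and}\qquad-3=k\Big(\frac4{5c}-3\Big),
$$
that is, $k=83/63$ and $c=83/75$. Since $i_{TQ}(\infty)=u_{TQ}(0)=1$, equation
\eqref{C} for $TQ$ gives
$$
\frac{63}4=k\Big(\frac2{1-t}+3\Big)<5k<7,
$$
which is false. Only row 4 is left.
\end{proof}

\begin{proof}[Proof of Proposition \ref{clasificacion}]
Suppose that the network is a series or parallel connection of two parts. By
Lemmas \ref{resonante} and \ref{partes}, each part has at least three elements,
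and therefore at most four. Networks with at most four elements are
series-parallel, so this contradicts Proposition \ref{sp}.

The only simple $3$-connected graphs with at most eight edges are $K_4$ and the
wheel with four spokes. So the result follows from item 4 of Proposition
\ref{clasicos} and from Lemmas \ref{K4} and \ref{rueda}.
\end{proof}

\noi We now let the element values of the two networks vary. No relation between
them is assumed.

\begin{pro}\label{rigidez}
Suppose that $\N_1$ or $\N_2$ realizes $Z=\tilde p/\tilde q$, where $\tilde p$ and
$\tilde q$ are coprime quadratics which do not vanish at $0$. Then
$Z(j\omega)=j\omega L_1$ for some $\omega>0$.
\end{pro}
\begin{proof}
In both networks, the two capacitors and the two resistors form a spanning tree.
So do the three inductors together with a suitable resistor. Thus $\det Y$
contains the powers $s^2$ and $s^{-3}$. In Lemma \ref{jacobi} we get $\deg g=3$,
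and hence $\deg h\ge2$. Consequently, any two nonzero polynomials of degree at
most two which are divisible by $h$ are proportional to $h$.

For $\N_1$, Kirchhoff's theorem gives
\begin{align*}
\frac{L_2s}{G_1G_2}\,(F_E-F_U)&=L_2C_1s^2+\frac{C_1(L_1+L_2)}{L_1G_2}\,s+1,\\
s\,(F_U-F_V)&=\Big(G_1G_2-\frac{C_1}{L_1}\Big)\Big(C_2s^2+\frac1{L_3}\Big)
-\frac{G_1C_1}{L_1}\,s .
\end{align*}
These polynomials are proportional, so $L_2C_1=L_3C_2$. Put
$$
\omega^2=\frac1{L_2C_1},\qquad\varphi_A=\varphi_E=1,\qquad\varphi_V=0,\qquad
\varphi_U=-\frac{L_2}{L_1}\,.
$$

For $\N_2$, where $P$ and $N$ play the roles of $A$ and $B$, write
$\ell=L_1+L_2+L_3$ and $\eta=L_1G_1G_2$. Then
\begin{align*}
L_1L_2L_3s^3\,F_T&=(L_3C_2+L_2\eta)s^2+G_2\ell s+1,\\
\frac{L_1L_3s}{C_1}\,(F_M-F_T)&=L_3C_2s^2+G_2L_3s+1+\frac{C_2-\eta}{C_1}\,.
\end{align*}
The first polynomial must be $\ell/L_3$ times the second. The leading coefficients
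give $L_2\eta=(L_1+L_2)C_2$, and the constant terms then give
$L_2C_1/L_1=\ell C_2/(L_1+L_2)$. Put
$$
\omega^2=\frac{L_1+L_2}{L_1L_3C_2},\qquad\varphi_P=\varphi_Q=1,\qquad\varphi_M=0,
\qquad\varphi_T=-\frac{L_2}{L_1}\,.
$$

In both cases, the relations just found show that at $s=j\omega$ the potentials
$\varphi$ satisfy the current law at the three inner vertices. The current which
enters the network is $1/(j\omega L_1)$. Multiplying $Y(j\omega)\varphi$ by the
adjugate of $Y(j\omega)$, we obtain $F_A(j\omega)=j\omega L_1\det Y(j\omega)$.

Finally, $h$ is proportional to a quadratic with positive coefficients, and $g$
has the same roots as $h$. So $g(j\omega)\ne0$, and therefore
$\tilde p(j\omega)=j\omega L_1\,\tilde q(j\omega)$.
\end{proof}

\section{The number of elements}

For small $\delta>0$, let $\mathcal B_\delta$ be the set of functions
$Z=\tilde p/\tilde q$ such that:
\begin{enumerate}
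\item $\tilde p$ and $\tilde q$ are real quadratics whose coefficients differ from
those of $p$ and $q$ by less than $\delta$;
\item $\operatorname{Re}Z(j\omega)>0$ for every $\omega\in\R$.
\end{enumerate}
We take $\delta$ so small that $\tilde p$ and $\tilde q$ are coprime and
irreducible, with positive coefficients. Then $\mathcal B_\delta$ is an open set
of positive real biquadratics. It contains $Z_0+\varepsilon$ for every small
$\varepsilon>0$.

\begin{teo}\label{principal}
There exists $\delta>0$ such that, for every $Z\in\mathcal B_\delta$,
\begin{enumerate}
\item[\rm 1.] every realization of $Z$ has at least eight elements;
\item[\rm 2.] every series-parallel realization of $Z$ has at least nine elements.
\end{enumerate}
\end{teo}
\begin{proof}
1. Otherwise there are $Z_n\in\mathcal B_{1/n}$ realized with at most seven
elements. After passing to a subsequence, we may assume that the graph and the
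kinds of the elements are fixed, and that the values converge in $[0,\infty]$. By
Lemma \ref{limite}, the limit network realizes $Z_0$. By Proposition
\ref{clasificacion} it has seven elements, so no edge was contracted or deleted.

Hence $Z_n(s)$ or $1/Z_n(1/s)$ is realized by $\N_1$ or $\N_2$. By Proposition
\ref{rigidez}, $\operatorname{Re}Z_n$ vanishes at a point of $j\R$, a
contradiction.

2. Suppose that $Z_n\in\mathcal B_{1/n}$ have series-parallel realizations with at
most eight elements. Contraction and deletion preserve the series-parallel
property. So we can argue as before, using Proposition \ref{sp}. After passing to
a subsequence, and to duals if necessary, all the realizations have the graph
\eqref{BD}, and their values converge to those of a realization of $Z_0$.

The admittance of the part $\mathsf W$ is odd, has degree at most three, vanishes
at $0$ and has a pole at $\infty$, because the last two properties depend only on
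the graph and the kinds of the elements. Thus, for large $n$, we have
$Z_n=Z^{(1)}+Z^{(2)}$ with
\begin{align*}
Z^{(1)}&=\frac{Ls\,\big(r(s^2+\omega_1^2)+\tau_1s\big)}{D_1},&
D_1&=(Ls+r)(s^2+\omega_1^2)+\tau_1s,\\
Z^{(2)}&=\frac{s^2+\omega_2^2}{D_2},&
D_2&=(Cs+G)(s^2+\omega_2^2)+\tau_2s,
\end{align*}
where all the parameters are positive. Both fractions are in lowest terms.

The denominator of $Z_n$ is an irreducible quadratic. It divides $D_1$, since
otherwise $Z^{(2)}=Z_n-Z^{(1)}$ would have degree five. Hence $D_2$ divides $D_1$,
and the two cubics are proportional. Their even parts give $\omega_1=\omega_2$.
Therefore $Z_n(j\omega_1)=j\omega_1L$, a contradiction.
\end{proof}

\begin{cor}
The least number $m$ such that every positive real function of degree at most two
is realized with at most $m$ elements is $m=8$. For series-parallel networks it is
$m=9$.
\end{cor}
\begin{proof}
The lower bounds are Theorem \ref{principal}. The upper bounds are classical.
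Removing the minimum of the real part on $j\R$ as a series resistor, and then any
poles and zeros on $j\R\cup\{\infty\}$, either gives a series-parallel realization
with at most five elements, or leaves a biquadratic minimum function in series
with at most one resistor. Every biquadratic minimum function has a realization
with seven elements \cite{FG,Pa,Re}, and a series-parallel one with eight
\cite{BD}.
\end{proof}

\begin{rem}
The number $\delta$ in Theorem \ref{principal} comes from a compactness argument,
and we have not computed an admissible value. The function $Z_0$ itself is
realized by $\N_1$ with
$$
L_1=1,\quad L_2=\tfrac14,\quad L_3=\tfrac{15}4,\quad C_1=4,\quad
C_2=\tfrac4{15},\quad G_1=\tfrac25,\quad G_2=\tfrac52 .
$$
So the resistor which turns $Z_0$ into $Z_0+\varepsilon$ cannot be saved by any
change of the values or of the graph, when $\varepsilon$ is small.
\end{rem}

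\begin{rem}
The network $\N_1$ is one of those of \cite{FG,Pa,Re}. Further seven-element
realizations of minimum functions were found by Hughes \cite{Hu}, and we make no
claim that $\N_2$ is new. That $Z_0$ needs seven elements, and eight in
series-parallel form, belongs to the results of \cite{Fo,Hu,HS,Se}. What Theorem
\ref{principal} requires in addition is the complete list of the graphs which
attain these numbers, and the fact that near $Z_0$ they realize no biquadratic
whose real part is strictly positive on $j\R$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{An} W. N. Anderson Jr., {\em Shorted operators}, SIAM J. Appl. Math. 20
(1971), 520--525.

\bibitem{BD} R. Bott and R. J. Duffin, {\em Impedance synthesis without use of
transformers}, J. Appl. Phys. 20 (1949), 816.

\bibitem{Br} O. Brune, {\em Synthesis of a finite two-terminal network whose
driving-point impedance is a prescribed function of frequency}, J. Math. and Phys.
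10 (1931), 191--236.

\bibitem{FG} A. Fialkow and I. Gerst, {\em Impedance synthesis without mutual
coupling}, Quart. Appl. Math. 12 (1955), 420--422.

\bibitem{Fo} R. M. Foster, {\em Minimum biquadratic impedances}, IEEE Trans.
Circuit Theory 10 (1963), 527.

\bibitem{Hu} T. H. Hughes, {\em Why RLC realizations of certain impedances need
many more energy storage elements than expected}, IEEE Trans. Automat. Control 62
(2017), 4333--4346.

\bibitem{HS} T. H. Hughes and M. C. Smith, {\em On the minimality and uniqueness
of the Bott--Duffin realization procedure}, IEEE Trans. Automat. Control 59
(2014), 1858--1873.

\bibitem{JS} J. Z. Jiang and M. C. Smith, {\em Regular positive-real functions and
five-element network synthesis for electrical and mechanical networks}, IEEE
Trans. Automat. Control 56 (2011), 1275--1290.

\bibitem{Ka} R. E. Kalman, {\em Old and new directions of research in system
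theory}, in Perspectives in Mathematical System Theory, Control, and Signal
Processing, Lecture Notes in Control and Inform. Sci. 398, Springer, 2010, 3--13.

\bibitem{MS} A. Morelli and M. C. Smith, {\em Passive Network Synthesis: An
Approach to Classification}, SIAM, Philadelphia, 2019.

\bibitem{Pa} R. H. Pantell, {\em A new method of driving-point impedance
synthesis}, Proc. IRE 42 (1954), 861.

\bibitem{Re} F. M. Reza, {\em Synthesis without ideal transformers}, J. Appl.
Phys. 25 (1954), 807--808.

\bibitem{Se} S. Seshu, {\em Minimal realizations of the biquadratic minimum
function}, IRE Trans. Circuit Theory 6 (1959), 345--350.

\bibitem{SR} S. Seshu and M. B. Reed, {\em Linear Graphs and Electrical Networks},
Addison-Wesley, Reading, 1961.

\bibitem{Tu} W. T. Tutte, {\em Connectivity in Graphs}, University of Toronto
Press, Toronto, 1966.

\end{thebibliography}
\end{document}
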